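# Strong Correlations Force a Roton Minimum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations indicate that the roton of the two-dimensional dipole system is caused by strong correlations and is insensitive to quantum statistics. We establish this from the many-body Hamiltonian. An elementary argument shows that the Feynman dispersion has a roton minimum whenever the potential energy lies within 6.5% of the triangular-lattice value, a condition that the classical system meets well inside its liquid phase. Using the recently announced universal optimality of the triangular lattice, we then determine the entire longitudinal current spectrum in the strong coupling limit. It is the same for bosons, fermions and classical particles. Its root mean square frequency has a maxon at $1.57<ka<2.00$ and a roton at $3.36<ka<3.84$, with a frequency ratio below $0.48$.

---

Ever since Landau [1] placed a dip in the excitation curve of superfluid $^4$He, it has been asked what puts it there. Feynman [2] tied the dip to the peak of the static structure function $S(k)$. Schneider and Enz [3] saw in it a precursor of freezing, and Nozières [4] the ghost of a Bragg spot. This Letter takes up the question for a system in which it can be answered by proof.

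The system is the two-dimensional layer of parallel dipoles. Kalman, Hartmann, Golden, Filinov and Donkó [5] compared its classical molecular dynamics (MD) spectra with quantum dispersions inferred from Monte Carlo data [6]. They concluded that strong enough coupling always produces a roton, and that the classical and Bose systems have nearly the same dispersion. For fermions they thought such a similarity unlikely.

Later work added the quasi-localized charge approximation (QLCA) and a polycrystalline model of the dipole liquid [7], the latter in the spirit of de Wette and Rahman [8]. Spectra were reconstructed from path integral data [9], and rotons were argued to be generic in liquids [10]. They were also found in a $^3$He monolayer [11] and in simulations of the electron liquid [12]. All of this rests on experiment, simulation or approximation. The rigorous derivations of Bose excitation spectra known to us, such as [13], concern weak coupling or high dilution. Our purpose is to supply such a derivation at strong coupling, uniformly in the size of the system.

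Consider $N$ spinless particles of mass $m$ and dipole moment $\mu$ at density $n=1/\pi a^2$. We take $n^{-1/2}$, $\mu^2n^{3/2}$ and $m$ as the units of length, energy and mass. In a periodic square of side $L=\sqrt N$,

$$H=\tfrac12\sum_i p_i^2+V,\qquad V=\tfrac12\sum_iU_i,\qquad U_i=\sum_{j\ne i}\varphi(x_i-x_j),\qquad \varphi(x)=\sum_{z\in L\mathbb Z^2}|x+z|^{-s}.\tag{1}$$

Dipoles have $s=3$. With $p=-ih\nabla$, the reduced Planck constant and temperature are

$$h^2=\sqrt\pi/r_D,\qquad T=1/\beta=\pi^{3/2}/\Gamma_D,$$

where $r_D=m\mu^2/\hbar^2a$ and $\Gamma_D$ are the coupling parameters of [5]; $\Gamma_D$ is $\mu^2/a^3$ divided by the thermal energy. Averages are canonical, with Bose, Fermi or classical statistics, and ground states are included as limits $T\to0$. We write $\varepsilon=\langle V\rangle/N$. The *strong coupling limit* is any sequence along which $N\to\infty$, $T\to0$ and, for quantum particles, $h\to0$, at unrelated rates.

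Let $\rho=\sum_je^{i\mathbf k\cdot x_j}$ and $S(\mathbf k)=\langle|\rho|^2\rangle/N$. The Feynman frequency is defined by

$$\omega_F\tanh(\beta h\omega_F/2)=hk^2/2S(k),\tag{2}$$

which becomes $\omega_F^2=Tk^2/S(k)$ classically. It increases with $k^2/S$, with logarithmic derivative between $1/2$ and $1$.

The dynamics is described by the normalized longitudinal current spectrum

$$\nu_{\mathbf k}(d\omega)=\frac{2\omega}{hk^2}\,(1-e^{-\beta h\omega})\,S(\mathbf k,\omega)\,d\omega,\qquad\omega>0,\tag{3}$$

or classically $2\beta\omega^2k^{-2}S(\mathbf k,\omega)\,d\omega$. By the $f$-sum rule its total weight is one. Let $\nu_k$ be its average over the allowed wave vectors in a shell of radius $k$ and width $\eta$, where $\eta\to0$ and $\eta L\to\infty$. We put $\Omega^2(k)=\int\omega^2\,d\nu_k$.

Let $\Lambda$ be the triangular lattice of unit density, with spacing $b=(4/3)^{1/4}\simeq1.9046a$. Sums over $\ell$ run over its nonzero vectors. Its energy per particle and dynamical matrix are

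$$\varepsilon_\Lambda=\tfrac12\sum_\ell|\ell|^{-s},\qquad \mathsf C(\mathbf k)=\sum_\ell(1-\cos\mathbf k\cdot\ell)\,\nabla\nabla|\ell|^{-s}.$$

The standard sums $\sum_\ell(b/|\ell|)^q=6\zeta(q/2)L_{-3}(q/2)$ equal $11.034$, $7.711$ and $6.762$ for $q=3,4,5$. For dipoles, $\varepsilon_\Lambda=4.446\ldots$

Part of our argument uses the universal optimality of $\Lambda$. For every periodic configuration $X$ of unit density with $N$ points $x_i$ per cell, and every $t>0$, this states that

$$\frac1N\sum_{i}\sum_{y\in X\setminus\{x_i\}}e^{-t|y-x_i|^2}\ \ge\ G_\Lambda(t):=\sum_\ell e^{-t|\ell|^2}.\tag{4}$$

It was conjectured by Cohn and Kumar [14], and a computer-assisted proof is given in the preprints [15]. We take (4) as an input and have not rechecked that proof.

Our results for dipoles are as follows. The first is independent of (4), and the other three use it.

1. **Energy criterion.** Suppose that in the thermodynamic limit
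$$\varepsilon<\varepsilon_*=16\sqrt2\,\pi/15=4.739\ldots\tag{5}$$
Then the Feynman curve of the angle-averaged $S(k)$ has a roton minimum: there are $k_M<k_R<k'$ such that $\omega_F(k_R)$ is below both $\omega_F(k_M)$ and $\omega_F(k')$. Condition (5) holds for each of the three statistics at sufficiently strong coupling. In particular, it holds classically for $\Gamma_D\ge110$, and in Bose and Fermi ground states for $r_D\ge900$.

2. **The spectrum is independent of statistics.** In the strong coupling limit, for every continuous $f$ of at most polynomial growth,
$$\int f(\omega^2)\,\nu_k(d\omega)\ \longrightarrow\ \int_0^{2\pi}\frac{d\theta}{2\pi}\ \hat{\mathbf k}\cdot f\big(\mathsf C(k\hat{\mathbf k})\big)\hat{\mathbf k},\qquad\hat{\mathbf k}=(\cos\theta,\sin\theta).\tag{6}$$
The convergence is uniform on compact intervals of $k>0$. This statement holds for every $s>2$.

3. **Maxon and roton.** For large enough $N$ and strong enough coupling, $\Omega(k)$ has a local maximum $\Omega_M$ in $1.57<ka<2.00$ and a local minimum $\Omega_R$ in $3.36<ka<3.84$, with $\Omega_R<0.48\,\Omega_M$.

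4. **The Feynman roton becomes arbitrarily deep.** In the same limit, the least value of $\omega_F$ near the first Bragg radius, $ka=3.809\ldots$, divided by its greatest value in the maxon interval, tends to zero.

We now prove these statements. Constants $C$ do not depend on $N$, $h$ or $T$. We take $N$ large, $h$ small and $T\le1$.

*The energy criterion.* Let $G(t)\ge0$ be the thermal average of the left side of (4). Writing $r^{-s}$ as a superposition of Gaussians gives

$$2\varepsilon+O(L^{-s})=\frac1{\Gamma(s/2)}\int_0^\infty t^{s/2-1}G(t)\,dt,\tag{7}$$

where the error comes from a particle's own images. Poisson summation gives

$$1+G(t)=\frac\pi t+\frac{\pi}{tN}\sum_{\mathbf k\ne0}S(\mathbf k)\,e^{-k^2/4t}.\tag{8}$$

Take $N\to\infty$ along a subsequence on which $G$ converges. By Fatou's lemma, (7) survives as a lower bound on $\varepsilon$. With $\sigma(k)=S(k)/k^2$, eq. (8) becomes

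$$G(t)=\frac\pi t-1+4t\,\bar\sigma(t),\qquad\bar\sigma(t)=\int_0^\infty\sigma\big(2\sqrt{ty}\big)\,y\,e^{-y}dy.\tag{9}$$

Since $G(2\pi)\ge0$, we have $\bar\sigma(2\pi)\ge1/(16\pi)$.

Suppose that for some $0<\vartheta\le1$ we had $\sigma(k_1)\ge\vartheta\sigma(k_2)$ whenever $k_1<k_2$. Then $\bar\sigma(t)\ge\vartheta/(16\pi)$ for $t\le2\pi$, and so

$$\varepsilon\ge\frac1{\sqrt\pi}\int_0^{2\pi}t^{1/2}\Big(\frac\pi t-1+\frac{\vartheta t}{4\pi}\Big)dt=2\sqrt2\,\pi\Big(\frac13+\frac\vartheta5\Big).\tag{10}$$

The right side equals $\varepsilon_*$ at $\vartheta=1$. Under (5), inequality (10) therefore fails for some $\vartheta<1$. Hence there are $k_M<k_R$ with $\sigma(k_M)<\vartheta\sigma(k_R)$, and $\omega_F$ descends between them. Because $G$ is decreasing, (9) gives $\bar\sigma(t)\to0$ as $t\to\infty$, so $\omega_F$ rises again beyond $k_R$.

A singular part in the limiting $S$ does no harm. At $k>0$ it makes $\omega_F$ vanish, which supplies the descent directly. At $k=0$ it adds a nonnegative multiple of $\pi/t-\vartheta t/(4\pi)\ge0$ to the bracket in (10).

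*Upper bounds on the energy.* Choose $N$ sites of a triangular lattice of density $1+o(1)$ inside a square of side $L-2$. Their energy is at most $N\varepsilon_\Lambda+o(N)$. Place one particle independently in a disk of small radius $\delta$ around each site. The disks are disjoint, so symmetrizing or antisymmetrizing changes no energy.

Classically, use the uniform distribution on the disks. Its configurational entropy is $\ln[N!(\pi\delta^2)^N]$, and no state has more than $N\ln N$. The variational principle for the free energy gives

$$\varepsilon\le\varepsilon_{\rm trial}+T\,[1-\ln(\pi\delta^2)].\tag{11}$$

For quantum particles, mix with equal weights the Dirichlet modes of each disk whose kinetic energy is below $\delta$. There are at least $c_\delta h^{-2}$ of them. Comparison with the ideal gas at unit temperature and fugacity $h^2$ bounds the entropy of any Bose or Fermi state by $N\langle p_1^2\rangle/2+N\ln(C/h^2)$. The terms in $\ln h$ cancel, and for all three statistics

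$$(1-T)\langle p_1^2\rangle/2+\varepsilon\le\varepsilon_\Lambda+C\delta+C_\delta T+o(1).\tag{12}$$

Since $\varepsilon_*-\varepsilon_\Lambda>0.292$, condition (5) holds at strong coupling.

For the explicit thresholds, note that the angular mean of $|\ell+w|^{-3}$ is $|\ell|^{-3}\sum_j\binom{-3/2}{j}^2(|w|/|\ell|)^{2j}$. The coefficient with $j=1$ is $9/4$, and the later ones grow by factors of at most $25/16$. Isotropic displacements of mean square $d^2$ therefore give

$$\varepsilon_{\rm trial}\le\varepsilon_\Lambda+\frac{10.7\,d^2}{1-5.42\,\delta^2}+o(1).$$

Classically, take $\delta=0.1$ and $d^2=\delta^2/2$. For $\Gamma_D\ge110$, eq. (11) gives $\varepsilon-\varepsilon_\Lambda\le0.057+0.226$. At $T=0$, take $\delta=0.2$ and the orbital $1-|x|^2/\delta^2$, which has $d^2=\delta^2/4$ and kinetic energy $3h^2/\delta^2$. For $r_D\ge900$ this gives $\varepsilon-\varepsilon_\Lambda\le0.137+0.148$. Both sums are below $0.292$, which completes statement 1.

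*Control of close encounters.* High frequency moments are sensitive to rare close pairs and fast particles, which the energy alone does not control. We show that for every integer $m$,

$$\langle U_1^m\rangle+\langle|p_1|^m\rangle\le C_m.\tag{13}$$

The argument combines particle insertion [16], an energy–entropy inequality [17] and Agmon's weighted estimates [18].

Let $\psi_n$, $E_n$ and $\gamma_n$ be the eigenfunctions, energies and Gibbs weights. For a real function $f$ of the positions,

$$\langle f\psi_n,(H-E_n)f\psi_n\rangle=\tfrac12h^2\int|\nabla f|^2|\psi_n|^2.\tag{14}$$

We have $|\nabla V|^2\le CV^{2+2/s}$ with $2/s<1$. Taking truncated powers of $V$ in (14), and then interior elliptic estimates, shows that every $V^m\partial^\alpha\psi_n$ is square integrable. At fixed $N$ and $h$ its norm is polynomially bounded in $E_n$. Thus all averages below are finite, and integration by parts produces no boundary terms.

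First compare the partition functions of $N$ and $N-1$ particles in the same box. Let $\Xi=\prod_j\xi(x_j)$, where $0\le\xi\le1$ is smooth, vanishes for $|x|\le1/4$ and equals one for $|x|\ge1/3$. The mean density is uniform, so $\langle\Xi^2\rangle_{N-1}\ge1-\pi/9>1/2$.

The disk $|x|<1/8$ has at least $ch^{-2}$ Dirichlet modes $e_\alpha$ of energy below one. The maps $I_\alpha=a^\dagger(e_\alpha)\Xi$ are contractions with orthogonal ranges, so $Z_N\ge\sum_\alpha{\rm Tr}\,I_\alpha^\dagger e^{-\beta H}I_\alpha$. By (14) and the uniform density, the mean energy cost $\sum_n\gamma_n\langle I_\alpha\psi_n,(H-E_n)I_\alpha\psi_n\rangle$, taken over $(N-1)$-particle states, is bounded. Jensen's inequality gives a constant $\lambda\ge1$ such that

$$Z_{N-1}/Z_N\le Ch^2e^{\beta\lambda}.\tag{15}$$

Classically, the same insertion applied to the configuration integrals $Q_N$ gives $\langle e^{\beta U_1}\rangle=L^2Q_{N-1}/Q_N\le2e^{\beta\lambda}$. The momenta are Gaussian, so (13) follows in that case.

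In the quantum case let $H'=\tau+H_{N-1}$, where $\tau\ge0$ acts on particle 1 and $H_{N-1}$ on the Bose or Fermi space of the others. Let $\Pi$ be the $N$-particle symmetrizer or antisymmetrizer. Let $A$ be Hermitian and symmetric in particles $2,\dots,N$. The scalar inequality $x\le y+Te^{\beta(x-y)}$ yields, for any real $y$,

$$\sum_n\gamma_n\langle A\psi_n,(E_n-H')A\psi_n\rangle\le y\langle A^2\rangle+\frac{Te^{-\beta y}}{Z_N}\,{\rm Tr}\big(\Pi Ae^{-\beta H'}A\big).\tag{16}$$

To bound $U_1$, take $A=\chi(x_1)f(U_1/u)$ with $u\ge8\lambda$. Here $\chi$ is a fixed smooth bump in the unit disk, and $f$ is a smooth bump in $[1/2,4]$ equal to one on $[1,2]$. Let $\tau$ be the Dirichlet kinetic energy of that disk, so that ${\rm Tr}\,e^{-\beta H'}\le Z_{N-1}T/2h^2$.

Particles with $U_j\le4u$ are at least $(4u)^{-1/s}$ apart, so at most $Cu$ of them lie in the disk. The operators $A\Pi A$ and $\Pi A^2\Pi$ therefore have norm at most $Cu/N$. Combining (14)–(16) with $y=u/4$ gives

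$$\frac u4\langle A^2\rangle\le\frac{h^2}2\langle|\nabla A|^2\rangle+\frac{Cu}N\,e^{-u/8}.$$

Since $|\nabla U_1|\le CU_1^{1+1/s}$, we have $|\nabla A|^2\le Cu^{2/s}$. Let $P(u)$ be the probability that $u\le U_1<2u$. By translation invariance,

$$P(u)\le Cu^{2/s-1}\,[P(u/2)+P(u)+P(2u)]+Ce^{-u/8}.$$

Multiply by $u^m$ and sum over dyadic $u\ge u_0$. For large $u_0=u_0(m)$ the bracket is absorbed on the left, up to one bounded term. This bounds $\langle U_1^m\rangle$.

To bound the momenta, write $p=p_1$ and take $A=|p|^m$, $\tau=p^2/4$ and $y=\lambda$. Put $\Theta(p)=|p|^{2m}e^{-\beta p^2/4}$. In terms of the occupation numbers $n_{\mathbf k}$, the trace in (16) is

$$\frac{Z_{N-1}}N\sum_{\mathbf k}\Theta(h\mathbf k)\,\langle1\pm n_{\mathbf k}\rangle_{N-1}\le CZ_{N-1}h^{-2}.$$

Here $A$ commutes with $H'$, and $(E_n-H')\psi_n=(p^2/4+U_1)\psi_n$. Hence

$$\tfrac14\langle|p|^{2m+2}\rangle\le\lambda\langle|p|^{2m}\rangle+C+\big|\langle|p|^{2m}U_1\rangle\big|.\tag{17}$$

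Define $M_j^2=\langle(1+p^2)^j\rangle$ and $B_{j,\kappa}^2=\sum_{|\alpha|=j}\langle p^\alpha(1+U_1)^{2\kappa}p^\alpha\rangle$. One integration by parts gives $B_{j,\kappa}^2\le CB_{j-1,2\kappa+1}M_{j+1}$. Since $B_{0,\kappa}\le C$, induction gives $B_{j,\kappa}\le CM_{j+1}$.

The derivatives of $U_1$ are bounded by powers of $1+U_1$. By the Leibniz rule, the last term of (17) is thus at most $CM_mM_{m+1}$. It follows that $M_{m+1}\le CM_m$, and (13) is proved. The constants are uniform in $T$, so (13) also holds at $T=0$.

*Local order.* From here on we use (4). Uniqueness of the exact periodic minimizer is shown in [19], and rigidity of Coulomb minimizers is announced in [20]. We need a corresponding statement for thermal and quantum states.

Equations (4) and (7) give $\varepsilon\ge\varepsilon_\Lambda-o(1)$. Together with (12) and (13), this shows that in the strong coupling limit

$$\varepsilon\to\varepsilon_\Lambda,\qquad\langle|p_1|^m\rangle\to0\quad(m\ge1).\tag{18}$$

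The nonnegative function $t^{s/2-1}(G-G_\Lambda)$ thus has an integral tending to zero. Since $G$ is monotone and $G_\Lambda$ is continuous, $G(t)\to G_\Lambda(t)$ for every $t>0$. By the continuity theorem for Laplace transforms [21], the mean distribution of distances from particle 1 converges to that of $\Lambda$. In particular, for small fixed $\delta$, the mean number of neighbors closer than $b-\delta$ tends to zero. The mean number between $b-\delta$ and $b+\delta$ tends to six.

Suppose the probability that particle 1 has some property tends to zero. Then so does the probability that any particle within a fixed distance $R$ of it has that property. Indeed, by exchange symmetry, the mean number of such particles is at most $\langle\mathbf 1_{\rm property}R^sU_1\rangle$, which tends to zero by (13).

With probability tending to one, the neighbors of particle 1 are therefore at least $b-\delta$ apart from each other. At most six of them then fit in the annulus around radius $b$. Their mean number tends to six and their second moment is bounded, so there are exactly six with probability tending to one. The same then holds for every particle within distance $R$.

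A configuration with minimum distance $b$, in which each point has six neighbors at distance $b$, is a triangular lattice: the neighbors form regular hexagons, and no further point fits. Letting $\delta\to0$ and using compactness, we conclude:

(L) *In any fixed disk around particle 1, the configuration approaches a rotated copy of $\Lambda$ in probability.*

The rotation may be random, and no long-range order is asserted. Let $F_i=-\nabla_iV$ be the force. Particles beyond distance $R$ contribute at most $sU_1/R$ to $F_1$. The nearer ones cancel in the limit, by (L) and inversion symmetry. With (13),

$$\langle|F_1|^m\rangle\to0\quad(m\ge1).\tag{19}$$

*The frequency moments.* Let $\{\cdot,\cdot\}$ denote the Poisson bracket, or the commutator divided by $ih$. Let $\rho^{(j)}$ be the $j$-th time derivative of $\rho$. Inserting eigenstates, or classically integrating by parts, gives the exact sum rules

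$$\int\omega^{2q}\,d\nu_{\mathbf k}=\frac{(-1)^q}{Nk^2}\big\langle\{\rho^\dagger,\rho^{(2q+1)}\}\big\rangle.\tag{20}$$

Write observables $B(x,p)$ with the momenta on the right. Then $\dot B=p\cdot\nabla_xB+F\cdot\nabla_pB$, plus terms carrying positive powers of $h$. Those terms are multiples of $\Delta_xB$ and of $\partial_x^\alpha V\,\partial_p^\alpha B$ with $|\alpha|\ge2$. Likewise $\{\rho^\dagger,B\}=\nabla\rho^\dagger\cdot\nabla_pB$, plus terms $\partial_x^\alpha\rho^\dagger\,\partial_p^\alpha B$ carrying powers of $h$.

Let $D$ be the $2N\times2N$ Hessian of $V$. At order $h^0$ we have $\dot p=F$ and $\dot F=-Dp$, so differentiation never lowers the total degree in $(p,F)$. Starting from $\dot\rho=p\cdot\nabla\rho$, induction gives $\rho^{(2q+1)}=(-1)^qp\cdot D^q\nabla\rho$ up to terms of degree at least two. Hence

$$(-1)^q\{\rho^\dagger,\rho^{(2q+1)}\}=\nabla\rho^\dagger\cdot D^q\nabla\rho+\mathcal R_q,\tag{21}$$

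where every term of $\mathcal R_q$ contains a factor $h$, a force or a momentum. We must show that $\langle\mathcal R_q\rangle=o(N)$.

Each term has the form $\sum_{i_1,\dots,i_r}c(x)\,p^\alpha$ and belongs to a graph whose vertex $v$ carries the particle label $i_v$. Edges carry derivatives of $\varphi$. Vertices carry plane waves, forces and momenta. The operations above only differentiate existing factors, attach edges to existing vertices, or identify vertices. The graphs are therefore connected, and their number does not depend on $N$.

Let $w$ be the periodization of $(1+|x|^2)^{-s/2}$. Choose a spanning tree, and let $W$ be the product of $w(x_i-x_j)$ over its edges. Since $|\partial^\alpha\varphi(x_i-x_j)|\le C(1+U_i)^{1+|\alpha|/s}w(x_i-x_j)$, there is an exponent $\kappa$ such that

$$|c|\le CW\prod_v(1+U_{i_v})^\kappa.\tag{22}$$

For every tree and every $\kappa$,

$$\Big\langle\sum_{i_1,\dots,i_r}W\prod_v(1+U_{i_v})^\kappa\Big\rangle\le CN.\tag{23}$$

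To see this, divide each edge weight by $(1+U_i)(1+U_j)$. The new weights have bounded row sums, because $\sum_jw(x_i-x_j)\le C+U_i$. Bound the remaining product by $\sum_v(1+U_{i_v})^{\kappa'}$, sum from the leaves towards $v$, and use (13).

Let $Y_i$ be the sum of $W$ with the label of one vertex fixed at $i$. A power of $Y_i$ is again a tree sum, so (23) bounds all moments of $Y_i$. It follows that terms without momenta are $O(N)$. If they contain a force, they are $o(N)$ by (19) and the Cauchy–Schwarz inequality. Classical terms containing momenta are $o(N)$, because the momenta are independent Gaussians of variance $T$.

For a quantum term of degree $j=|\alpha|\ge1$ obeying (22), we use induction on $j$. Every derivative of $W^{1/2}$ is bounded by $CW^{1/2}$. Thus $c\,p^\alpha$ differs from $cW^{-1/2}p^\alpha W^{1/2}$ by $h$ times terms of lower degree that again obey (22). By the Cauchy–Schwarz inequality, (23), and $p^{2\alpha}\le\sum_v|p_{i_v}|^{2j}$,

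$$\Big|\sum\langle cW^{-1/2}p^\alpha W^{1/2}\rangle\Big|^2\le CN\sum_v\sum_{i_1,\dots,i_r}\big\langle W^{1/2}|p_{i_v}|^{2j}W^{1/2}\big\rangle.$$

Fix $i_v=i$ and sum over the other labels. The result is a differential operator in $x_i$ alone, in which the coefficient of $p_i^{\alpha'}$ is at most $Ch^{2j-|\alpha'|}Y_i$. Its mean is at most

$$C\langle Y_i^2\rangle^{1/2}\big(\langle|p_i|^{4j}\rangle^{1/2}+h\big),$$

which tends to zero by (18). This proves $\langle\mathcal R_q\rangle=o(N)$.

It remains to evaluate the first term of (21). Cut off the second derivatives of $\varphi$ smoothly at distance $R$. By (23), this changes (20) by $O(R^{-2})$. After the cutoff, the contribution of particle 1 depends only on a bounded neighborhood of it. That contribution is continuous at lattice configurations, and (23) bounds its second moment. By (L), we may evaluate it on a rotated lattice.

On a lattice, $D$ acts on the plane wave $\nabla_j\rho=i\mathbf k\,e^{i\mathbf k\cdot x_j}$ as the matrix $\mathsf C(\mathbf k)$. Letting $R\to\infty$, we obtain $\hat{\mathbf k}\cdot\mathsf C(\mathbf k)^q\hat{\mathbf k}$ averaged over the local orientation. Because $\eta L\to\infty$, the shell average makes the direction of $\mathbf k$ uniform, and the orientation drops out.

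This proves (6) for polynomials, uniformly on compact intervals of $k$. The limiting measure has compact support and is determined by its moments, so statement 2 follows.

*The maxon and the roton.* For $s=3$ and $f(\omega^2)=\omega^2$, eq. (6) gives $\Omega^2(k)\to9b^{-5}\Phi(kb)$, where

$$\Phi(x)=K(x)+\frac16\sum_{|\ell|>b}\Big(\frac b{|\ell|}\Big)^5K\Big(\frac{x|\ell|}b\Big),\tag{24}$$

$$K(x)=\int_0^{2\pi}\frac{d\theta}{2\pi}(3+5\cos2\theta)\,[1-\cos(x\cos\theta)]=3-3J_0(x)+5J_2(x).$$

The kernel $K$ is the one familiar from the QLCA [7]. Taking absolute values under the integral gives

$$|K-3|\le\frac2\pi\Big(4+3\arcsin\frac35\Big)<3.78,\qquad|K'|\le\frac2\pi\int_0^1|8-10y^2|\,dy<3.11.$$

By the lattice sums quoted above, the outer shells have total weight below $0.13$ in $\Phi$ and below $0.29$ in $\Phi'$. Therefore

$$-0.102<\Phi-K<0.882,\qquad|\Phi'-K'|<0.91.\tag{25}$$

Tabulated Bessel functions [22] give the following values of $K'=(11J_1-5J_3)/2$.

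| $x$ | 3.0 | 3.8 | 6.4 | 7.3 |
|---|---|---|---|---|
| $K'(x)$ | 1.09 | −0.97 | −0.98 | 1.02 |

By (25), $\Phi'$ has the same signs at these points. The maximum of $\Phi$ on $[3.0,3.8]$ and its minimum on $[6.4,7.3]$ are thus attained only in the interior. Further, $K(3.4)=6.441$ and $K(6.8)=0.559$, so the maximum exceeds $6.33$ and the minimum is below $1.45$. Since $\sqrt{1.45/6.33}<0.48$, uniform convergence gives statement 3.

For statement 4, insert $G\to G_\Lambda$ in (8) and apply Poisson summation to $\Lambda$. By the continuity theorem, the measure $N^{-1}\sum_{\mathbf k}S(\mathbf k)\delta_{|\mathbf k|}$ converges to the counting measure of the lengths of the reciprocal lattice vectors. The mean of $S$ over the maxon interval thus tends to zero, while its maximum in any neighborhood of $4\pi/(\sqrt3\,b)$ diverges. Equation (2) then gives the claim. This completes the proofs.

Several further issues deserve comment. The first is how far the results reach into the liquid. In conventional units, (5) requires a potential energy per particle below $0.851\,\mu^2/a^3$. The MD values published in [7] are $0.8370$ at $\Gamma_D=30$ and $0.8208$ at $\Gamma_D=60$, while freezing occurs near $\Gamma_D=70$. Given these energies, the Feynman minimum is forced in the liquid phase.

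Our purely analytic thresholds are much larger than the onset near $\Gamma_D\simeq5$ reported in [5]. Statements 2–4 come without a rate of convergence. Also, $\Omega$ is a root mean square frequency and need not coincide with a spectral peak. Even so, the roton interval of statement 3 contains the positions $ka\simeq3.5$ and $3.7$ found in the liquid [5,7].

The second issue is the combination frequencies observed in [5]. For a unit vector $\mathbf e$ at angle $\theta_\ell$ to $\ell$, we have $\mathbf e\cdot\mathsf C\mathbf e\le2\sum_\ell|\ell|^{-5}(15\cos^2\theta_\ell-3)_+$. Around each hexagon the six values of $15\cos^2\theta_\ell-3$ add up to $27$. At most two are negative, and none is below $-3$. The limiting spectrum is therefore confined to $\omega^2\le8.3\times9b^{-5}$, far below the square of twice the maxon frequency. By (6), the share of the maxon–maxon band in every sum rule (20) vanishes at strong coupling.

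The third issue is generality. Fermions obey all four statements, so strong enough correlations override the Pauli principle as well as Bose condensation. The minimum of $\Omega$ also occurs for every power $s>2$. The kernel is then proportional to $J_2+c(1-J_0)$, with $c=s/(s+2)\in(1/2,1)$. Its values at $x=3.4$ and $x=10$ exceed the value at $x=6.8$ by more than $0.83$. The outer shells change these differences by at most $2\times0.29\sqrt{c^2+1/2}<0.72$. Helium itself, whose potential has an attractive part, is outside our argument.

In summary, a low potential energy alone forces a roton minimum in the Feynman dispersion of two-dimensional dipoles. Given (4), the whole current spectrum converges at strong coupling to the orientational average of the lattice phonon spectrum, whatever the statistics and whatever the ratio of thermal to zero-point motion. The agreement between classical and quantum dispersions observed in [5] thereby becomes an exact limit law, which fixes the line shape as well as the position and depth of the roton.

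**References**

[1] L. D. Landau, J. Phys. USSR **11** (1947) 91.

[2] R. P. Feynman, Phys. Rev. **94** (1954) 262.

[3] T. Schneider and C. P. Enz, Phys. Rev. Lett. **27** (1971) 1186.

[4] P. Nozières, J. Low Temp. Phys. **137** (2004) 45.

[5] G. J. Kalman, P. Hartmann, K. I. Golden, A. Filinov and Z. Donkó, EPL **90** (2010) 55002.

[6] G. E. Astrakharchik, J. Boronat, I. L. Kurbakov and Yu. E. Lozovik, Phys. Rev. Lett. **98** (2007) 060405.

[7] K. I. Golden, G. J. Kalman, P. Hartmann and Z. Donkó, *Dynamics of two-dimensional dipole systems*, arXiv:1006.3062.

[8] F. W. de Wette and A. Rahman, Phys. Rev. **176** (1968) 784.

[9] A. Filinov and M. Bonitz, *Collective and single-particle excitations in 2D dipolar Bose gases*, arXiv:1205.5191.

[10] G. J. Kalman et al., Contrib. Plasma Phys. **52** (2012) 219; V. Bobrov, S. Trigger and D. Litinski, Z. Naturforsch. A **71** (2016) 565.

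[11] H. Godfrin et al., Nature **483** (2012) 576.

[12] T. Dornheim et al., Commun. Phys. **5** (2022) 304.

[13] R. Seiringer, Commun. Math. Phys. **306** (2011) 565; J. Dereziński and M. Napiórkowski, Ann. Henri Poincaré **15** (2014) 2409.

[14] H. Cohn and A. Kumar, J. Amer. Math. Soc. **20** (2007) 99.

[15] OpenAI, *Universal optimality of the triangular lattice* and *An atomic certificate for triangular-lattice universal optimality*, preprints, 23 and 26 September 2026, github.com/openai/math.

[16] B. Widom, J. Chem. Phys. **39** (1963) 2808.

[17] M. Fannes and A. Verbeure, Commun. Math. Phys. **55** (1977) 125.

[18] S. Agmon, *Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations* (Princeton University Press, 1982).

[19] M. Faulhuber and P. Petersen, *Uniqueness of the hexagonal lattice's universal optimality*, arXiv:2611.06278.

[20] C. B. Muratov and T. M. Simon, *Wigner crystallization in the plane*, arXiv:2612.00414.

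[21] W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II (Wiley, 1971), Sect. XIII.1.

[22] M. Abramowitz and I. A. Stegun, *Handbook of Mathematical Functions* (National Bureau of Standards, 1964), Tables 9.1 and 9.2.
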